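\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\1}{\mathbf{1}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Short Proof of Bounded Gaps in Joint Sato--Tate Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chentouf, Cossaboom, Goldberg, and Miller proved that there are bounded gaps between the primes at which the Sato--Tate angles of two twist-inequivalent non-CM newforms lie in prescribed intervals. We give a short proof of their theorem, with a smaller bound that does not depend on the levels. In place of a zero-free region, we use the fact that every nontrivial irreducible character of $\mathrm{SU}(2)\times\mathrm{SU}(2)$ has mean absolute value less than $1$.
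\end{abstract}

\maketitle

\section{Introduction}

Write $p_n$ for the $n$-th prime. According to the twin prime conjecture, $p_{n+1}-p_n=2$ infinitely often. After the work of Goldston, Pintz, and Y\i ld\i r\i m \cite{GPY}, Zhang \cite{Zhang} showed in 2013 that some fixed gap occurs infinitely often. Maynard \cite{Maynard} and, independently, Tao then proved that $\liminf_{n\to\infty}(p_{n+m}-p_n)$ is finite for every $m$. Their sieve also applies to many subsets of the primes, such as Chebotarev sets \cite{ThornerCheb}.

The subsets considered here come from modular forms. For $j=1,2$, fix a normalized holomorphic cuspidal newform $f_j$ of even weight $k_j\ge 2$, level $N_j$, and trivial nebentypus, without complex multiplication (CM). By Deligne's bound, its $p$-th Fourier coefficient is $2p^{(k_j-1)/2}\cos\theta_j(p)$ for some $\theta_j(p)\in[0,\pi]$. Barnet-Lamb, Geraghty, Harris, and Taylor \cite{BGHT} proved that these angles are equidistributed for the Sato--Tate measure $d\ST=\frac2\pi\sin^2\theta\,d\theta$.

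Assume throughout that $f_1$ is not a twist of $f_2$ by a Dirichlet character. For intervals $I_1,I_2\subseteq[0,\pi]$ of positive length, put
\[
N:=N_1N_2,\qquad
\mathcal P:=\{p\nmid N:\theta_1(p)\in I_1,\ \theta_2(p)\in I_2\},\qquad
\delta:=\ST(I_1)\ST(I_2).
\]
The joint Sato--Tate law, due to Harris \cite{Harris} for elliptic curves and to Wong \cite{Wong} in general, asserts that
\begin{equation}\label{eqn:joint}
\#(\mathcal P\cap[1,x])\sim\delta\,\pi(x)\qquad(x\to\infty).
\end{equation}
Let $P_1<P_2<\cdots$ be the elements of $\mathcal P$. Extending work of Gillman, Kural, Pascadi, Peng, and Sah \cite{GKPPS} on a single elliptic curve, Chentouf, Cossaboom, Goldberg, and Miller \cite[Theorem 1.1]{CCGM} proved that
\begin{equation}\label{eqn:CCGM}
\liminf_{n\to\infty}(P_{n+m}-P_n)\ll
\frac{Nm}{\varphi(N)\delta^{8/3}}\exp\Big(\frac{4581Nm}{\varphi(N)\delta^{8/3}}\Big)
\end{equation}
with an absolute, effective constant. We give a short proof of the following theorem, which implies \eqref{eqn:CCGM} because $\delta\le1$ and $\varphi(N)\le N$.

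\begin{theorem}\label{thm:main}
Let $f_1,f_2,I_1,I_2$ be as above. For every integer $m\ge1$,
\[
\liminf_{n\to\infty}(P_{n+m}-P_n)\ll\exp\Big(\frac{2000m}{\delta^2}\Big),
\]
with an absolute and effectively computable implied constant.
\end{theorem}

As in \cite{GKPPS,CCGM}, we minorize the indicator of $I_1\times I_2$ by a combination of irreducible characters $u$ of $\mathrm{SU}(2)\times\mathrm{SU}(2)$. The difficulty is to prove a Bombieri--Vinogradov estimate for each nontrivial $u$. In \cite{CCGM}, small moduli are handled by the Siegel--Walfisz theorem of Harcos and Thorner \cite{HT}, which rests on their extension of Siegel's theorem to Rankin--Selberg $L$-functions. Thorner has since eliminated exceptional zeros for the $L$-functions in question \cite{ThornerExc} and generalized the zero-free region of \cite{HT} in \cite{ThornerPower}.

We need none of these results on zeros. Since $u$ has mean square $1$ and $|u|$ is not constant, the mean of $|u|$ is less than $1$. It then follows from \eqref{eqn:joint} that the associated $L$-functions, twisted by Dirichlet characters $\chi$, satisfy
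\[
|L_\chi(\sigma+it)|^{\pm1}\ll(\sigma-1)^{-\kappa}\qquad(1<\sigma\le2)
\]
for some $\kappa<1$. Uniformity in $\chi$ and $t$ is automatic, because taking absolute values removes them both. The bound for $L_\chi$ excludes a pole. The bound for $1/L_\chi$ gives the Siegel--Walfisz estimate, since each integration by parts saves $(\log x)^{1-\kappa}$.

Two other steps also become shorter. For large moduli, one identity of Gallagher \cite{Gallagher} replaces the five sums arising from Vaughan's identity in \cite{CCGM}, along with the Friedlander--Iwaniec summation formula. Moreover, we discard the Euler factors at $p\mid N$ from the start and treat all moduli, coprime to $N$ or not. Hence we do not need the Ramanujan bound at ramified primes, and we can use Maynard's weights for the ordinary primes without modifying them or recomputing their asymptotics. The refinement of \eqref{eqn:CCGM} of Green--Tao type, also obtained in \cite{CCGM}, is not considered here.

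The gap between the mean and the root mean square of the absolute values of Hecke eigenvalues was exploited by Elliott, Moreno, and Shahidi \cite{EMS} to bound sums of Fourier coefficients. The use of high derivatives to the right of the line $\sigma=1$ in place of a zero-free region appears in Iwaniec and Kowalski \cite[Chapter 2]{IK} and in Koukoulopoulos \cite{Kouk}. Our treatment of small moduli combines these two ideas.

\section{Conventions and Notation}

The letter $p$ is reserved for primes, $x$ is a large integer, $\ell:=\log x$, and $s=\sigma+it$. We write $\tau_r$ for the $r$-fold divisor function, $\tau:=\tau_2$, and $\int_{(c)}$ for an integral over the line $\sigma=c$. A starred sum runs over primitive characters. A finite set of nonnegative integers is \emph{admissible} if it misses a residue class modulo every prime. Unless called absolute, implied constants may depend on all fixed data, including the forms, the intervals, the admissible set, $\varepsilon$, and the order of any derivative. They never depend on $x$, $s$, a modulus, or a Dirichlet character.

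Let $\nu:=\ST\times\ST$, and let $U_a$ be the Chebyshev polynomial of degree $a$ with $U_a(\cos\theta)=\sum_{r=0}^ae^{i(a-2r)\theta}$. The functions
\[
u_{a,b}(\theta_1,\theta_2):=U_a(\cos\theta_1)U_b(\cos\theta_2)\qquad(a,b\ge0)
\]
are orthonormal with respect to $\nu$, and $u_{0,0}=1$. For a function $F$ on $[0,\pi]^2$, we abbreviate $F(\theta_1(p),\theta_2(p))$ to $F(p)$.

\section{A Minorizing Polynomial}

We combine Selberg's polynomials by means of the vector sieve inequality of Br\"udern and Fouvry \cite{BF}. The minorant in \cite{CCGM} comes from a similar construction of Cochrane \cite{Cochrane}.

\begin{lemma}\label{lem:minorant}
There is a real linear combination $F$ of the functions $u_{a,b}$ with $(a+1)(b+1)\le441/\delta$ such that
\[
F\le\1_{I_1\times I_2}\ \text{ on }[0,\pi]^2
\qquad\text{and}\qquad
\int F\,d\nu\ge\frac{12\delta}{25}.
\]
\end{lemma}

\begin{proof}
Put $\mu_j:=\ST(I_j)$ and $n_j:=\lceil20/\mu_j\rceil\le21/\mu_j$. Selberg's construction \cite[Chapter 1]{Montgomery} gives real $2\pi$-periodic trigonometric polynomials $S_j^\pm$ of degree less than $n_j$ with
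\[
S_j^-\le\1_{I_j}\le S_j^+\ \text{ on }\mathbb R/2\pi\mathbb Z,
\qquad
\int_{-\pi}^{\pi}|S_j^\pm-\1_{I_j}|\,d\theta=\frac{2\pi}{n_j}.
\]
By continuity, it does not matter which endpoints belong to $I_j$, and $S_j^-\le0\le S_j^+$ on $[-\pi,0]$. Therefore $F_j^\pm(\theta):=S_j^\pm(\theta)+S_j^\pm(-\theta)$ are polynomials in $\cos\theta$ of degree less than $n_j$ with
\[
F_j^-\le\1_{I_j}\le F_j^+\ \text{ on }[0,\pi],
\qquad
\int|F_j^\pm-\1_{I_j}|\,d\ST\le\frac2\pi\cdot\frac{2\pi}{n_j}\le\frac{\mu_j}5.
\]
Regard a function with subscript $j$ as a function of $\theta_j$, and set $F:=F_1^-F_2^++F_1^+F_2^--F_1^+F_2^+$. This has the required form because $n_1n_2\le441/\delta$. Finally,
\[
\1_{I_1}\1_{I_2}-F=(\1_{I_1}-F_1^-)F_2^++F_1^+(\1_{I_2}-F_2^-)+(F_1^+-\1_{I_1})(F_2^+-\1_{I_2}).
\]
The three terms are nonnegative, and their integrals are at most $6\delta/25$, $6\delta/25$, and $\delta/25$.
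\end{proof}

The nonconstant terms of $F$ are controlled by the following estimate of Bombieri--Vinogradov type, which is proved in Section~\ref{sec:BV}. Its level of distribution is slightly smaller than the one in \cite{CCGM}, but the moduli need not be coprime to $N$.

\begin{theorem}\label{thm:BV}
Fix $(a,b)\ne(0,0)$, and put $D:=(a+1)(b+1)$ and $Q:=x^{1/(D+9)}$. For fixed integers $h,K\ge0$ and fixed $A>0$,
\[
\sum_{q\le Q}\tau(q)^K\max_{r\bmod q}
\Big|\sum_{\substack{x\le p-h<2x\\ p\equiv r\Mod q}}u_{a,b}(p)\log p\Big|\ll x\ell^{-A}.
\]
\end{theorem}

\section{Proof of the Main Theorem}

In this section, we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:BV}.

\subsection{The Maynard--Tao Sieve}

We quote the following result about the ordinary primes.

\begin{theorem}[Maynard]\label{thm:Maynard}
There is an absolute, effective constant $k_0$ with the following property. Fix an admissible set $\mathcal H=\{h_1,\dots,h_k\}$ with $k\ge k_0$, and fix $0<\eta<1/4$. For every large $x$, there are a modulus $W\ll(\log\log x)^2$, a residue $v_0$, and real numbers $\lambda_{d_1,\dots,d_k}\ll\ell^k$, supported on $d_1\cdots d_k\le x^\eta$, such that the weights
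\[
w_n:=\1_{n\equiv v_0\Mod W}\Big(\sum_{d_i\mid n+h_i\ \forall i}\lambda_{d_1,\dots,d_k}\Big)^2
\]
satisfy
\[
S_1:=\sum_{x\le n<2x}w_n\gg x,
\qquad
S_2:=\sum_{h\in\mathcal H}\ \sum_{x\le p-h<2x}w_{p-h}\ge\eta(\log k-2\log\log k-2)S_1.
\]
\end{theorem}

\begin{proof}
This is \cite[Propositions 4.1 and 4.3(3)]{Maynard} with $R=x^\eta$, the smooth function being chosen as in the proof of Proposition 4.2 there. The bound for $\lambda_{d_1,\dots,d_k}$ is \cite[(5.9)]{Maynard}.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $F$ be as in Lemma~\ref{lem:minorant}, and take $\eta=\delta/912$ in Theorem~\ref{thm:Maynard}. For each $h\in\mathcal H$,
\[
\sum_{x\le p-h<2x}w_{p-h}\Big(F(p)-\int F\,d\nu\Big)\log p\ll\frac x\ell.
\]
\end{proposition}

\begin{proof}
By linearity, we may replace $F-\int F\,d\nu$ by one function $u_{a,b}$ with $(a,b)\ne(0,0)$ and $D=(a+1)(b+1)\le441/\delta$. Expand the square in $w_{p-h}$. A pair of tuples $(d_i),(e_i)$ restricts $p$ to at most one residue class modulo $q:=\operatorname{lcm}(W,d_1,\dots,d_k,e_1,\dots,e_k)$, and for large $x$,
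\[
q\le Wx^{\delta/456}\le x^{\delta/450}\le x^{1/(D+9)}.
\]
Each $q$ arises from at most $\tau(q)^{2k}$ pairs, and each pair has coefficient $O(\ell^{2k})$. Now apply Theorem~\ref{thm:BV} with $K=2k$ and $A=2k+1$.
\end{proof}

\subsection{Bounded Gaps}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k:=\lceil\max(k_0,\exp(1950m/\delta^2))\rceil$. Since $2\log y+2<y/39$ for $y\ge1950$,
\begin{equation}\label{eqn:k}
\log k-2\log\log k-2>\tfrac{38}{39}\log k\ge1900m/\delta^2.
\end{equation}
Let $\mathcal H$ consist of the first $k$ primes greater than $k$. This set is admissible. By Chebyshev's estimates, its diameter is $\ll k\log k\ll\exp(2000m/\delta^2)$, with absolute and effective constants.

Take $\eta=\delta/912$. For large $x$, Lemma~\ref{lem:minorant} and Proposition~\ref{prop:mean} give
\[
\log(3x)\sum_{x\le n<2x}w_n\,\#\big((n+\mathcal H)\cap\mathcal P\big)
\ge\sum_{h\in\mathcal H}\ \sum_{x\le p-h<2x}w_{p-h}F(p)\log p
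\ge\frac{12\delta}{25}S_2\log x+O\Big(\frac x\ell\Big).
\]
As $12\delta\eta/25=\delta^2/1900$, Theorem~\ref{thm:Maynard} and \eqref{eqn:k} show that for large $x$,
\[
\frac1{S_1}\sum_{x\le n<2x}w_n\,\#\big((n+\mathcal H)\cap\mathcal P\big)
\ge\frac{\delta^2}{1900}(\log k-2\log\log k-2)+o(1)>m.
\]
The weights are nonnegative, so $n+\mathcal H$ contains at least $m+1$ elements of $\mathcal P$ for some $n\in[x,2x)$. The theorem follows on letting $x\to\infty$.
\end{proof}

\subsection{Structure of the Remaining Sections}

Only Theorem~\ref{thm:BV} is left to prove. Section~\ref{sec:L} gives two bounds for the relevant $L$-functions, and Section~\ref{sec:BV} converts them into bounds for sums over primes. From now on, $(a,b)\ne(0,0)$ is fixed, $u:=u_{a,b}$, and $D$ and $Q$ are as in Theorem~\ref{thm:BV}.

\section{Symmetric Power $L$-functions}\label{sec:L}

For $p\nmid N$, let $\alpha_1(p),\dots,\alpha_D(p)$ be the numbers $e^{i(a-2r)\theta_1(p)+i(b-2r')\theta_2(p)}$ with $0\le r\le a$ and $0\le r'\le b$. They have modulus $1$, and their sum is $u(p)$. For a Dirichlet character $\chi$, define
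\[
L_\chi(s):=\prod_{p\nmid N}\prod_{j=1}^D\big(1-\alpha_j(p)\chi(p)p^{-s}\big)^{-1}\qquad(\sigma>1).
\]

\subsection{Estimates to the Right of the Critical Strip}

The next lemma is the only place where we use \eqref{eqn:joint}, and hence the only place where twist-inequivalence enters.

\begin{lemma}\label{lem:kappa}
There is a constant $\kappa\in(0,1)$ such that, uniformly in $\chi$ and $t$,
\[
|L_\chi(s)|^{\pm1}\ll(\sigma-1)^{-\kappa}\qquad(1<\sigma\le2).
\]
\end{lemma}

\begin{proof}
The continuous function $|u|$ is not constant and $\int u^2\,d\nu=1$, so $\int|u|\,d\nu<1$ by the Cauchy--Schwarz inequality. Fix $\kappa$ with $\int|u|\,d\nu<\kappa<1$. Since \eqref{eqn:joint} holds for all pairs of intervals, the points $(\theta_1(p),\theta_2(p))$ are equidistributed for $\nu$. Thus $\sum_{p\le y}|u(p)|\le\kappa\pi(y)+O(1)$ for all $y\ge1$. By the Euler product and partial summation,
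\[
\big|\log|L_\chi(s)|\big|\le\sum_p\frac{|u(p)|}{p^\sigma}+O(1)
\le\kappa\sum_p\frac1{p^\sigma}+O(1)=\kappa\log\frac1{\sigma-1}+O(1).\qedhere
\]
\end{proof}

\subsection{Continuation and Convexity}

Let $\chi$ be primitive modulo $q$. By Newton and Thorne \cite{NT}, $\Sym^af_1$ and $\Sym^bf_2$ are cuspidal automorphic representations of $\GL_{a+1}$ and $\GL_{b+1}$ over $\mathbb Q$, with trivial central characters and unramified at all $p\nmid N$. (The zeroth power is the trivial representation of $\GL_1$.) Consequently, the Rankin--Selberg $L$-function \cite{JPSS}
\[
\mathcal L_\chi(s):=L(s,\Sym^af_1\times(\Sym^bf_2\otimes\chi))
\]
has the following standard properties, which are collected in the background section \cite[Section 3]{HT}.
\begin{enumerate}
\item We have $L_\chi(s)=\mathcal L_\chi(s)\prod_{p\mid N}\prod_{j=1}^D(1-\beta_{j,\chi}(p)p^{-s})$, where $|\beta_{j,\chi}(p)|<p$.
\item The function $\mathcal L_\chi$ is holomorphic on $\mathbb C$, apart from a possible simple pole at $s=1$.
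\item If there is no pole, then for fixed $j\ge0$ and $\varepsilon>0$,
\[
\mathcal L_\chi^{(j)}(s)\ll(q|s|)^{D\max(1-\sigma,0)/2+\varepsilon}\qquad(\tfrac12\le\sigma\le2).
\]
\end{enumerate}
Property (3) is the usual convexity bound, obtained from the functional equation, the Phragm\'en--Lindel\"of principle, and Cauchy's formula; the analytic conductor is $O((q|s|)^D)$.

\begin{lemma}\label{lem:convexity}
If $\chi$ is primitive modulo $q$, then $L_\chi$ is entire, and for fixed $j\ge0$ and $\varepsilon>0$,
\[
L_\chi^{(j)}(s)\ll(q|s|)^{D\max(1-\sigma,0)/2+\varepsilon}\qquad(\tfrac12\le\sigma\le2).
\]
\end{lemma}

\begin{proof}
The finite product in (1) does not vanish at $s=1$. A pole of $\mathcal L_\chi$ would therefore be a pole of $L_\chi$, which Lemma~\ref{lem:kappa} forbids since $\kappa<1$. Thus (3) applies. The finite product and each of its derivatives are $O(1)$ in the strip, and the bound follows.
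\end{proof}

\section{The Bombieri--Vinogradov Estimate}\label{sec:BV}

With $A$ and $K$ as in Theorem~\ref{thm:BV}, put
\[
B:=A+2^K+1,\qquad T:=\ell^B,\qquad c:=1+1/\ell.
\]
Choose a smooth function $g:\mathbb R\to[0,1]$, supported on $[1,2]$ and equal to $1$ on $[1+1/T,2-1/T]$, with $g^{(r)}\ll T^r$ for each fixed $r$. Let $G(s):=\int_0^\infty g(y)y^{s-1}\,dy$. Integrating by parts $r$ times shows that for fixed $j,r\ge0$,
\begin{equation}\label{eqn:G}
G^{(j)}(s)\ll(T/|s|)^r\qquad(\tfrac12\le\sigma\le2).
\end{equation}
By Mellin inversion,
\begin{equation}\label{eqn:psi}
\psi(\chi):=\sum_pu(p)\chi(p)g(p/x)\log p
=-\frac1{2\pi i}\int_{(c)}\frac{L_\chi'}{L_\chi}(s)G(s)x^s\,ds+O(x^{1/2}),
\end{equation}
where the error term accounts for higher prime powers. We bound $\psi(\chi)$ first for one character and then on average.

\subsection{Small Conductors}

\begin{lemma}\label{lem:small}
For fixed $A'>0$ and every primitive $\chi$ modulo $q$, we have $\psi(\chi)\ll qx\ell^{-A'}$.
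\end{lemma}

\begin{proof}
Write $L=L_\chi$ and fix $j\ge1$. On the line $\sigma=c$, Lemmata~\ref{lem:kappa} and~\ref{lem:convexity} show that each of the quotients $L'/L,\dots,L^{(j+1)}/L$ is $\ll(q|s|)^{1/(j+1)}\ell^\kappa$. Because
\[
\Big(\frac{L^{(r)}}L\Big)'=\frac{L^{(r+1)}}L-\frac{L^{(r)}}L\cdot\frac{L'}L,
\]
the derivatives of $L'/L$ of order at most $j$ are fixed polynomials of degree at most $j+1$ in these quotients. They are therefore $\ll q|s|\ell^{\kappa(j+1)}$. Integrating by parts $j$ times and using \eqref{eqn:G} with $r=3$, we obtain
\[
\int_{(c)}\frac{L'}L(s)G(s)x^s\,ds
=(-\ell)^{-j}\int_{(c)}\Big(\frac{L'}LG\Big)^{(j)}(s)\,x^s\,ds
\ll qx\,\ell^{3B+\kappa-(1-\kappa)j}.
\]
Since $\kappa<1$, the lemma follows from \eqref{eqn:psi} when $j$ is large enough.
\end{proof}

\subsection{Large Conductors}

We follow Gallagher \cite{Gallagher}, using the large sieve inequality \cite[Theorem 7.13]{IK} in the form
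\begin{equation}\label{eqn:LS}
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}\Big|\sum_{X<n\le2X}z_n\chi(n)\Big|^2\ll(X+Q^2)\sum_{X<n\le2X}|z_n|^2\qquad(z_n\in\mathbb C).
\end{equation}

\begin{lemma}\label{lem:large}
With $C:=4D^2+2B+3$, we have
\[
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}|\psi(\chi)|\ll x\ell^C.
\]
\end{lemma}

\begin{proof}
The $n$-th Dirichlet coefficient of $L_\chi$, and likewise that of $1/L_\chi$, is $\chi(n)$ times a number that is independent of $\chi$ and has modulus at most $\tau_D(n)$. Let $M_\chi$ be the Dirichlet series of $1/L_\chi$ truncated to $n\le Q^2$. Then, for $\sigma>1$,
\[
E_\chi(s):=1-L_\chi(s)M_\chi(s)=\sum_{n>Q^2}\frac{\gamma_n\chi(n)}{n^s},\qquad|\gamma_n|\le\tau_{2D}(n),
\]
with $\gamma_n$ independent of $\chi$. Insert into \eqref{eqn:psi} Gallagher's identity
\[
\frac{L_\chi'}{L_\chi}=L_\chi'M_\chi(2-L_\chi M_\chi)+\frac{L_\chi'}{L_\chi}E_\chi^2.
\]

The first term is entire. By Lemma~\ref{lem:convexity} and \eqref{eqn:G}, we may move its integral to the line $\sigma=1/2$, where $M_\chi\ll Q^{1+\varepsilon}$ and $L_\chi,L_\chi'\ll(Q|s|)^{D/4+\varepsilon}$. With $\varepsilon=1/16$, the term is $\ll Q^{D/2+9/4}|s|^D$ there. There are at most $Q^2$ characters, so by \eqref{eqn:G} with $r=D+2$ its total contribution is
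\[
\ll x^{1/2}Q^{D/2+17/4}T^{D+2}=xQ^{-1/4}T^{D+2}\ll x.
\]
The error terms in \eqref{eqn:psi} contribute $O(Q^2x^{1/2})=O(x)$ as well.

We keep the second term on the line $\sigma=c$, where $|L_\chi'/L_\chi|\le-D\zeta'(c)/\zeta(c)\ll\ell$. Split $E_\chi$ into the ranges $X<n\le2X$ with $X=2^jQ^2$ and $j\ge0$. By \eqref{eqn:LS}, the squared modulus of one such piece, summed over the characters, is
\[
\ll X^{1-2c}\sum_{n\le2X}\tau_{2D}(n)^2\ll X^{-2/\ell}(\log X)^{4D^2}.
\]
Minkowski's inequality now gives, uniformly in $t$,
\[
\Big(\sum_{q\le Q}\ \sumstar_{\chi\bmod q}|E_\chi(c+it)|^2\Big)^{1/2}
\ll\sum_{j\ge0}2^{-j/\ell}(\ell+j)^{2D^2}\ll\ell^{2D^2+1}.
\]
By \eqref{eqn:G} with $r=2$, the second term contributes $\ll xT^2\ell^{4D^2+3}=x\ell^C$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
We use the elementary bounds
\begin{equation}\label{eqn:divisor}
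\sum_{q\le Q}\frac{\tau(q)^K}{\varphi(q)}\ll\ell^{2^K},
\qquad
\frac{\tau(q)^K}{\varphi(q)}\ll q^{-1/2}.
\end{equation}
The indicator of $x\le n-h<2x$ agrees with $g(n/x)$ outside two intervals of length $O(x/T)$. These contain $O(x/(qT))$ integers in each residue class modulo $q\le Q$. By \eqref{eqn:divisor}, we may therefore replace the sharp cutoff by $g(p/x)$ at a total cost of $O(x\ell^{2^K+1}/T)=O(x\ell^{-A})$.

Every prime in the smoothed sum exceeds $Q$. Hence only reduced residue classes contribute, and $\psi(\chi)$ is unchanged when a character modulo $q\le Q$ is replaced by the primitive character inducing it. By orthogonality, the smoothed version of the sum in the theorem is at most
\[
\sum_{q\le Q}\frac{\tau(q)^K}{\varphi(q)}\sum_{d\mid q}\ \sumstar_{\chi\bmod d}|\psi(\chi)|
\ll\ell^{2^K}\sum_{d\le Q}d^{-1/2}\sumstar_{\chi\bmod d}|\psi(\chi)|.
\]
Here we wrote $q=de$ and used $\tau(de)\le\tau(d)\tau(e)$, $\varphi(de)\ge\varphi(d)\varphi(e)$, and \eqref{eqn:divisor}.

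Split the last sum over $d$ at $Z:=\ell^{2(B+C)}$. By Lemma~\ref{lem:large}, the part with $d>Z$ is $\ll Z^{-1/2}x\ell^C=x\ell^{-B}$. By Lemma~\ref{lem:small} with $A'=7B+6C$, the part with $d\le Z$ is $\ll Z^3x\ell^{-A'}=x\ell^{-B}$. Since $B>A+2^K$, the theorem is proved.
\end{proof}

\end{document}
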